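# Sylvester and Jacobi identities for all Sklyanin minors, and a double centralizer theorem for twisted q-Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing and Zhang proved the theorems of Sylvester, Jacobi, Muir and Cayley for principal Sklyanin minors of the orthogonal and symplectic twisted $q$-Yangians. We prove Sylvester and Jacobi identities for arbitrary minors of any solution of the twisted reflection equation, with no invertibility, triangularity or parity assumption. Muir's and Cayley's laws follow for all minor identities. For transcendental $q$ we then show that the Sylvester construction accounts for the entire centralizer of a smaller twisted $q$-Yangian in a larger one. In particular, the Sklyanin determinant generates the center.

## 1. Results

### 1.1. Definitions

Let $\Bbbk$ be a field of characteristic zero and let $q\in\Bbbk^\times$ not be a root of unity. Put $\kappa=q-q^{-1}$, $[N]=\{1,\dots,N\}$ and $V=\Bbbk^N$. Set
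$$\beta_{cc}(x)=\beta(x)=\frac{q-q^{-1}x}{1-x},\qquad \beta_{cd}(x)=\frac{\kappa}{1-x}\ \ (c<d),\qquad \beta_{cd}(x)=\frac{\kappa x}{1-x}\ \ (c>d).$$
The trigonometric $R$-matrix and its partial transpose are
$$R(x)=\sum_{c\ne d}E_{cc}\otimes E_{dd}+\sum_{c,d}\beta_{cd}(x)E_{cd}\otimes E_{dc},\qquad Q(x)=R(x)^{t_1}.$$
Note that $Q_{12}=Q_{21}$. A *solution* is a matrix $S(u)=(s_{ij}(u))$ over $\mathcal A[[u^{-1}]]$, where $\mathcal A$ is any associative $\Bbbk$-algebra, such that
$$R(u/v)S_1(u)Q(1/uv)S_2(v)=S_2(v)Q(1/uv)S_1(u)R(u/v).\tag{1}$$
This makes sense for any finite totally ordered index set.

With $S_a=S_a(u_a)$ and $Q_{ab}=Q_{ab}(1/u_au_b)$, put
$$\langle S_1,\dots,S_m\rangle=S_1(Q_{12}\cdots Q_{1m})\,S_2(Q_{23}\cdots Q_{2m})\cdots S_m,$$
and similarly for any ordering of the labels. The group $\mathfrak S_m$ acts on $V^{\otimes m}$, with adjacent transpositions acting by $P^q=\sum q^{\operatorname{sgn}(i-j)}E_{ij}\otimes E_{ji}$. Let $A_m=\sum_\sigma\operatorname{sgn}(\sigma)P^q_\sigma$.

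Specialize $u_a=q^{m+1-2a}u$. For $m$-subsets $I,J$, listed increasingly, the *Sklyanin minor* $[I|J](u)=[I|J]_S(u)$ is the entry of $A_m\langle S_1,\dots,S_m\rangle$ in row $I$ and column $J$. In the notation of [JZ] it is $s^I_J(q^{m-1}u)$. Put $[\emptyset|\emptyset]=1$ and
$$D_K(u)=[K|K](u),\qquad D(u)=D_{[N]}(u)=\operatorname{sdet}S(q^{N-1}u).$$

The *blocks* of $[N]$ are the singletons in the orthogonal case. In the symplectic case they are the pairs $\{i,i'\}$ with $i$ odd and $i'=i+1$. The twisted $q$-Yangian $Y_N$ of [MRS] is generated by the coefficients of $s_{ij}(u)=\sum_{r\ge0}s^{(r)}_{ij}u^{-r}$, subject to (1) and the following conditions:

- $S^{(0)}$ is block lower triangular.
- In the orthogonal case, $s^{(0)}_{ii}=1$. Here we put $\epsilon=1$.
- In the symplectic case, $s^{(0)}_{i'i'}s^{(0)}_{ii}-q^2s^{(0)}_{i'i}s^{(0)}_{ii'}=q^3$, and inverses of the $s^{(0)}_{ii'}$ are adjoined. Here we put $\epsilon=q^3$.

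A union of blocks $K$ is called *admissible*. It has its own algebra $Y_K$. We write $Z_K$ for the subalgebra generated by the coefficients of $D_K$, and $Z_N$ for $Z_{[N]}$.

### 1.2. Previous results

Molev, Ragoucy and Sorba [MRS] proved that $Z_N$ is central. The strongest minor identities I know for $Y_N$ are those of Jing and Zhang [JZ]. They prove:

- the Sylvester and Schur formulas for the full determinant, with pivot an admissible interval at one end of $[N]$;
- Jacobi's formula for principal minors of the inverse matrix, and a companion formula for once-bordered minors;
- Muir's and Cayley's laws for identities among principal minors.

These follow Molev's Sylvester theorem for rational twisted Yangians [M] and the finite-type results of [JZ1]. In the orthogonal case, Lu [Lu] constructed the Schur complement homomorphism and showed that its image commutes with the pivot subalgebra. The non-principal corner minors studied in [BCT] serve a different purpose, namely Casimirs of the constant reflection equation.

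### 1.3. New results

Write $i^*=N+1-i$ and $I^\vee=[N]\setminus I^*$.

**Theorem A.** Let $S$ be any solution.

1. *(Sylvester.)* Let $K\subset[N]$ be arbitrary and $H=[N]\setminus K$. The coefficients of $D_K$ commute with every minor whose row and column sets contain $K$. The matrix $S^K=([K\cup i\,|\,K\cup j])_{i,j\in H}$ is a solution. For all $I,J\subset H$ of size $k\ge1$,
$$[I|J]_{S^K}(u)=[K\cup I\,|\,K\cup J](u)\prod_{a=1}^{k-1}D_K(q^{k-2a}u).\tag{2}$$

2. *(Jacobi.)* The coefficients of $D$ commute with the entries of $S$. The cofactor matrix $S^\vee=([i^\vee|j^\vee])_{i,j\in[N]}$ is a solution. For all $I,J\subset[N]$ of size $k\ge1$,
$$[I|J]_{S^\vee}(u)=[I^\vee|J^\vee](u)\prod_{a=1}^{k-1}D(q^{k-2a}u).\tag{3}$$

The Sylvester identity of [JZ] is the case of (2) where $S$ is the generator matrix of $Y_N$, $K$ is an admissible final interval, and $I=J=H$.

In (3) the cofactor matrix replaces the inverse matrix used in [JZ]. This matters for non-principal minors. Already for $N=2$, an off-diagonal entry of the inverse involves two cofactors:
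$$D(u)\,\big(S(q^{-1}u)^{-1}\big)_{21}=\beta_{12}(u^{-2})s_{12}(qu)-q^{-1}\beta(u^{-2})s_{21}(qu).$$

**Theorem B (Muir and Cayley laws).** Let $K$ be admissible and $H=[N]\setminus K$. There are a homomorphism $\vartheta_K:Y_H\to Y_N$ and an automorphism $\varpi$ of $Y_N$ such that, for all minors of size $k$,
$$\vartheta_K[I|J](u)=D_K(q^ku)^{-1}[K\cup I\,|\,K\cup J](u),\qquad \varpi[I|J](u)=\epsilon^kD(q^ku)^{-1}[I^\vee|J^\vee](u).\tag{4}$$
Thus every polynomial identity among Sklyanin minors, with arbitrary arguments, remains true under either substitution.

**Theorem C.** Let $q$ be transcendental over $\mathbb Q$, let $K$ be admissible and let $H=[N]\setminus K$.

1. The map $Y_K\otimes Y_H\to Y_N$, $y\otimes y'\mapsto y\,\vartheta_K(y')$, is an injective algebra homomorphism.
2. The centralizer of $Y_K$ in $Y_N$ is $Z_K\otimes\vartheta_K(Y_H)$. The centralizer of $\vartheta_K(Y_H)$ is $Y_K\otimes\vartheta_K(Z_H)$.
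3. The center of $Y_N$ is freely generated by the coefficients of $u^{-1},u^{-2},\dots$ in $\operatorname{sdet}S(u)$.
4. In the orthogonal case, the coefficients of $D_{[1]},\dots,D_{[N]}$ generate a maximal commutative subalgebra.

To my knowledge, (2)–(4) for general minors and Theorem C are new. The rational analogue of C(3) is in [MNO]. I do not prove Theorem C for algebraic $q$.

## 2. Two expansions of Sklyanin minors

### 2.1. Standard facts

Transposing the Yang–Baxter equation gives
$$R_{ab}(y/x)Q_{ca}(x)Q_{cb}(y)=Q_{cb}(y)Q_{ca}(x)R_{ab}(y/x).\tag{5}$$
Together with (1), this gives
$$R_{ab}(u_a/u_b)\langle\dots,S_a,S_b,\dots\rangle=\langle\dots,S_b,S_a,\dots\rangle R_{ab}(u_a/u_b).\tag{6}$$
At $u_a=q^{m+1-2a}u$, the lexicographically ordered product of the $R_{ab}(u_a/u_b)$, $a<b$, equals $A_m$ [MRS, §4.1]. Hence every solution satisfies
$$A_m\langle S_1,\dots,S_m\rangle=\langle S_m,\dots,S_1\rangle A_m.\tag{7}$$
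An entry of (7) vanishes if a row index or a column index is repeated. Permuting increasing row indices by $\sigma$ multiplies it by $(-q)^{l(\sigma)}$. For columns the factor is $(-q)^{-l(\sigma)}$.

For a matrix $X$, let $X^\tau=(x_{j^*i^*})_{i,j}$, regarded over $\mathcal A^{\rm op}$. Applied in all tensor factors, $\tau$ reverses products and fixes $R$, $Q$ and $A_m$. So $S^\tau$ is a solution over $\mathcal A^{\rm op}$. Applying $\tau$ to (7) gives
$$[I|J]_{S^\tau}(u)=[J^*|I^*]_S(u),\tag{8}$$
because the factors for reversing rows and columns cancel.

### 2.2. Operators on the exterior algebra

Let $\Lambda$ be generated by $\xi_1,\dots,\xi_N$ with $\xi_a^2=0$ and $\xi_b\xi_a=-q^{-1}\xi_a\xi_b$ for $a<b$. The $\xi_a$ commute with $\mathcal A$. Write $\xi_I$ for increasing products and $\pi:V^{\otimes m}\to\Lambda^m$ for the projection. Put
$$\Phi(u)\xi_J=\sum_I[I|J](u)\,\xi_I.$$
Row $I$ of $A_m$ computes the coefficient of $\xi_I$ in $\pi(\cdot)$. Therefore $\pi\langle S_1,\dots,S_m\rangle=\Phi(u)\pi$.

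Since $R(q^2)=1-P^q$, we have $\ker\pi=\sum_a\ker R_{a,a+1}(q^2)$. By (5), the operator
$$Q_{10}(x)Q_{20}(q^2x)\cdots Q_{p0}(q^{2p-2}x)$$
therefore descends to an operator $\sum_{c,d}L_{dc}(x)\otimes E_{dc}$ on $\Lambda^p\otimes V$.

The matrix $Q$ fixes $e_a\otimes e_c$ for $a\neq c$, and sends $e_c\otimes e_c$ to $\sum_d\beta_{cd}\,e_d\otimes e_d$. Thus, for a monomial $\omega$ not containing $\xi_c$,
$$L_{dc}(x)\omega=\delta_{dc}\,\omega,\qquad L_{dc}(x)(\xi_c\omega)=\beta_{cd}(x)\,\xi_d\omega.\tag{9}$$
In particular,
$$L_{dc}(x)\omega=\delta_{dc}\,\beta(x)\,\omega\quad\text{whenever $\omega$ is divisible by $\xi_d$.}\tag{10}$$
The definition also gives, for $\omega\in\Lambda^p$,
$$L_{dc}(x)(\omega\eta)=\sum_j\big(L_{dj}(x)\omega\big)\big(L_{jc}(q^{2p}x)\eta\big).\tag{11}$$

Apply $\pi$ to the two factorizations
$$\langle S_1,\dots,S_m\rangle=\langle S_1,\dots,S_{m-1}\rangle Q_{1m}\cdots Q_{m-1,m}S_m=S_1Q_{12}\cdots Q_{1m}\langle S_2,\dots,S_m\rangle.$$
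For $\omega\in\Lambda^p$ and every $j\in[N]$, we obtain
$$\Phi(u)(\omega\xi_j)=\sum_{c,d}\Phi(qu)\big(L_{dc}(u^{-2})\omega\big)\,\xi_d\,s_{cj}(q^{-p}u),\tag{12}$$
$$\Phi(u)(\xi_j\omega)=\psi_j(q^pu)\,\Phi(q^{-1}u)\omega,\qquad \psi_j(w):=\sum_{i,d}s_{id}(w)\,\xi_iL_{dj}(q^2w^{-2}).\tag{13}$$
Formula (12) is an operator form of the expansion by auxiliary minors in [M, JZ].

A principal submatrix $S_{KK}$ is a solution, because the entries of (1) with indices in $K$ involve no other indices. By (9), (12) and induction, its minors are the corresponding minors of $S$.

### 2.3. Pivot notation

Fix $K$ of size $M$, with complement $H$. Let $\Lambda_H$ be generated by the $\xi_i$ with $i\in H$. Define $\iota:\Lambda_H\to\Lambda$ by $\iota\xi_I=\xi_{K\cup I}$. Let $\iota^*$ be the left inverse of $\iota$ that kills all other monomials.

Put $h_d=(-q)^{-\#\{a\in K:\,a>d\}}$. For $c,d\in H$,
$$\iota(\eta)\xi_d=h_d\,\iota(\eta\xi_d),\qquad \xi_d\,\iota(\eta)=(-q)^{-M}h_d^{-1}\iota(\xi_d\eta),\qquad L_{dc}\,\iota=\frac{h_c}{h_d}\,\iota L_{dc}.\tag{14}$$
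The first two formulas count inversions. The third follows from the second and (9).

## 3. The matrices $S^K$ and $S^\vee$ are solutions

Take labels $1,\dots,p$ with $u_a=q^{p+1-2a}u$, and labels $1',\dots,r'$ with $v_b=q^{r+1-2b}v$. Put
$$\mathcal Q=\prod_{b=1}^r(Q_{1b'}\cdots Q_{pb'}),\qquad \mathcal R=\prod_{b=1}^r\big(R_{b'p}(v_b/u_p)\cdots R_{b'1}(v_b/u_1)\big),$$
with $b$ increasing from left to right. Both operators descend to $\Lambda^p\otimes\Lambda^r$, by (5) and the Yang–Baxter equation. Moving the primed labels past the unprimed ones with (6) gives the fused reflection equation
$$\mathcal R\,\Phi_2(v)\,\mathcal Q\,\Phi_1(u)=\Phi_1(u)\,\mathcal Q\,\Phi_2(v)\,\mathcal R.\tag{15}$$

Let $x_b=1/(u_1v_b)$ and $y_b=v_b/u_1$. The $b$-th factor of $\mathcal R$ is the transpose, in the space $b'$, of the operator defining $L(y_b)$. Hence
$$\mathcal Q(\omega\otimes\xi_{c_1}\cdots\xi_{c_r})=\sum_{d_1,\dots,d_r}L_{d_1c_1}(x_1)\cdots L_{d_rc_r}(x_r)\,\omega\otimes\xi_{d_1}\cdots\xi_{d_r},$$
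$$\mathcal R(\omega\otimes\xi_{c_1}\cdots\xi_{c_r})=\sum_{d_1,\dots,d_r}L_{c_1d_1}(y_1)\cdots L_{c_rd_r}(y_r)\,\omega\otimes\xi_{d_1}\cdots\xi_{d_r}.$$
For $p=N$ both are nonzero scalars, by (10). Taking $r=1$ shows that $D(u)$ commutes with the entries of $S(v)$.

Consider the entry in row $(A,B)$ and column $(A',B')$. For $\mathcal R$ it vanishes unless $A+B=A'+B'$ as multisets. For $\mathcal Q$ it vanishes unless $A+B'=A'+B$. So, in an entry of (15) whose four index sets contain $K$, all intermediate index sets also contain $K$. Equation (15) therefore remains true when each operator $X$ is replaced by its *compression* $(\iota^*\otimes\iota^*)X(\iota\otimes\iota)$.

**The case $r=M$.** By (10), both compressions are nonzero scalars. Thus $D_K(v)$ commutes with $[I|J](u)$ whenever $I,J\supset K$.

**The case $p=r=M+1$.** Here $x_r=1/uv$ and $y_1=v/u$. Let $\eta\in\Lambda^1_H$ and $c\in H$.

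Apply $\mathcal Q$ to $\iota\eta\otimes\xi_K\xi_c$. By (10), only $d_r\in H$ contributes. In the compression, the other $d_b$ must then lie in $K$, and (10) forces $d_b=c_b$. The surviving terms are
$$\prod_{b\le M}\beta(x_b)\sum_{d\in H}L_{dc}(1/uv)\,\iota\eta\otimes\xi_K\xi_d.$$
Likewise, (10) gives
$$\mathcal R(\iota\eta\otimes\xi_c\xi_K)=\prod_{b\ge2}\beta(y_b)\sum_{d\in H}L_{cd}(v/u)\,\iota\eta\otimes\xi_d\xi_K.$$
In both expressions, the factors $h_c/h_d$ from (14) cancel between the two tensor factors. So the compressions are $Q(1/uv)$ and $R_{21}(v/u)$ for the index set $H$, multiplied by nonzero scalars that depend on $K$ only through $M$.

The compressed equation (15) is now (1) for $S^K$, with the two spaces and the two variables interchanged. Hence $S^K$ is a solution.

**The cofactor matrix.** The case $N=1$ is trivial. Otherwise take $p=r=N-1$ and use the basis $f_i=\xi_{i^\vee}$. By the multiset conditions, each nonzero entry of $\mathcal R$ or $\mathcal Q$ involves only $f_i$ and $f_j$, for some $i<j$.

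For $K=[N]\setminus\{i^*,j^*\}$ we have $f_i=\iota\xi_{j^*}$ and $f_j=\iota\xi_{i^*}$, with $j^*<i^*$. The preceding computation therefore identifies these entries with those of $R_{21}(v/u)$ and $Q(1/uv)$, up to scalars independent of $i,j$. So (15) says that $S^\vee$ is a solution.

## 4. Proof of the identities in Theorem A

### 4.1. Sylvester's identity

We first give a division-free form of column elimination.

**Lemma 1.** For $j\in H$ there are series $v_b(w)$, $b\in K\cup j$, such that $v_j(w)=D_K(qw)$ and
$$\sum_{b\in K\cup j}s_{cb}(q^{-M}w)\,v_b(w)=\begin{cases}0,&c\in K,\\ h_c^{-1}h_j\,s^K_{cj}(w),&c\in H.\end{cases}$$

*Proof.* Write the right side of (7), with $m=M+1$ and argument $w$, as $S_{M+1}X$, where
$$X=Q_{M+1,M}\cdots Q_{M+1,1}\langle S_M,\dots,S_1\rangle A_{M+1}.$$
Let $v_b$ be the entry of $X$ in row $(K,b)$ and column $(K,j)$.

If $b\notin K$, the $Q$'s fix the row vector $(K,b)$. The part of $A_{M+1}(e_K\otimes e_j)$ ending in $e_b$ is then $\delta_{bj}A_Me_K\otimes e_j$. Hence $v_b=\delta_{bj}D_K(qw)$ for $b\notin K$.

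The sum in the lemma is therefore the entry of (7) in row $(K,c)$ and column $(K,j)$. Sorting its indices gives the result. ∎

Put $\Psi=\iota^*\Phi\iota$. Its entries are the minors $[K\cup I\,|\,K\cup J]$. Let $\eta\in\Lambda_H^{k-1}$.

Write (12) for $\omega=\iota\eta$, with $b$ in place of $j$. Multiply on the right by $v_b(q^{1-k}u)$, and sum over $b\in K\cup j$. On the left only $b=j$ survives. On the right only $c\in H$ survives, by Lemma 1, and then only $d\in H$, by (10). Using (14), we get
$$h_j\,\Phi(u)\big(\iota(\eta\xi_j)\big)\,D_K(q^{2-k}u)=\sum_{c,d\in H}\frac{h_j}{h_d}\,\Phi(qu)\big(\iota L_{dc}(u^{-2})\eta\big)\,\xi_d\,s^K_{cj}(q^{1-k}u).$$
Apply $\iota^*$, noting that $\iota^*(\zeta\xi_d)=h_d\,\iota^*(\zeta)\xi_d$ for $d\in H$:
$$\Psi(u)(\eta\xi_j)\,D_K(q^{2-k}u)=\sum_{c,d\in H}\Psi(qu)\big(L_{dc}(u^{-2})\eta\big)\,\xi_d\,s^K_{cj}(q^{1-k}u).$$
This is recurrence (12) for $S^K$, with one extra factor $D_K(q^{2-k}u)$. By §3, that factor commutes with all the minors involved. Since (2) holds for $k=1$ by definition, it follows for all $k$ by induction. ∎

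### 4.2. Jacobi's identity

Write $\hat b=[N]\setminus b$ and $F_{bc}(u)=[\hat b|\hat c](u)$. Define $P(w)=(p_{cb}(w))$ by
$$\psi_c(w)\xi_{\hat b}=p_{cb}(w)\,\xi_c\xi_{\hat c}.$$
By (9), $p_{cc}(w)=s_{cc}(w)$. For $b\ne c$ and $x=q^2w^{-2}$, the same formula gives
$$p_{cb}(w)=(-q)^{c-b}\Big(\beta(x)s_{bc}(w)+(-q)^{\operatorname{sgn}(b-c)}\beta_{cb}(x)s_{cb}(w)\Big).\tag{16}$$

**Lemma 2.** $P(w)F(q^{-N}w)=F(q^{-N}w)P(w)=D(q^{1-N}w)\cdot1$.

*Proof.* The formula for $PF$ is (13) with $p=N-1$. The coefficients in (16) depend only on $c-b$, so the matrix $P$ of $S^\tau$ is $P^\tau$. By (8), the matrix $F$ of $S^\tau$ is $F^\tau$, and its determinant is $D$. The formula for $PF$, applied to $S^\tau$, is therefore the formula for $FP$. ∎

Define
$$\Theta(u)\xi_J=\sum_I\big[\,[N]\setminus J\;\big|\;[N]\setminus I\,\big](u)\,\xi_I,\qquad \widetilde\Theta=\nu^{-1}\Theta\nu,$$
where $\nu$ is the automorphism $\xi_i\mapsto(-q)^i\xi_i$ of $\Lambda$. The product $\xi_{[N]\setminus I}\,\xi_I$ equals $(-q)^{\sum_{i\in I}i}\xi_{[N]}$ times a constant depending only on $|I|$. Hence
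$$\big(\Phi(u)\omega\big)\,\eta=\omega\,\big(\widetilde\Theta(u)\eta\big)\qquad\text{if }\deg\omega+\deg\eta=N.\tag{17}$$

Let $\omega\in\Lambda^{N-k}$, $\eta\in\Lambda^{k-1}$ and $w=q^{N-k+1}u$. Write
$$\zeta=(\Phi(u)\omega)\,\eta=\sum_b\zeta_b\,\xi_{\hat b},$$
and abbreviate $L_{dc}=L_{dc}(u^{-2})$. By (11) and (13),
$$\psi_c(w)\zeta=\sum_d\Phi(qu)(\xi_d\omega)\cdot L_{dc}\eta.$$
Now use (17), together with $\xi_d\xi_{\hat d}=(-q)^{1-d}\xi_{[N]}$ and $\xi_{\hat d}\xi_d=(-q)^{d-N}\xi_{[N]}$. The equation becomes
$$(-q)^{1-c}\sum_bp_{cb}(w)\zeta_b\,\xi_{[N]}=\sum_d(-q)^{N+1-2d}\,\omega\,\widetilde\Theta(qu)(L_{dc}\eta)\,\xi_d.$$
Multiply on the left by $(-q)^{c-1}F_{jc}(q^{1-k}u)$ and sum over $c$. By Lemma 2 and (17), the left side becomes
$$D(q^{2-k}u)\,\zeta_j\,\xi_{[N]}=(-q)^{N-j}D(q^{2-k}u)\,\omega\,\widetilde\Theta(u)(\eta\xi_j).$$
Since $\omega$ is arbitrary,
$$D(q^{2-k}u)\,\widetilde\Theta(u)(\eta\xi_j)=\sum_{c,d}(-q)^{j+c-2d}F_{jc}(q^{1-k}u)\,\widetilde\Theta(qu)(L_{dc}\eta)\,\xi_d.$$
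Conjugate by $\nu$, using $\nu L_{dc}=(-q)^{d-c}L_{dc}\nu$. All powers of $-q$ cancel:
$$D(q^{2-k}u)\,\Theta(u)(\eta\xi_j)=\sum_{c,d}F_{jc}(q^{1-k}u)\,\Theta(qu)(L_{dc}\eta)\,\xi_d.$$

The matrix $X=(S^\vee)^\tau$ is a solution over $\mathcal A^{\rm op}$, with entries $x_{cj}=F_{jc}$. The last display is recurrence (12) for $X$, with one extra commuting factor $D(q^{2-k}u)$. Also $\Phi_X=\Theta$ on $\Lambda^1$. By induction,
$$\Phi_X(u)=\Theta(u)\prod_{a=1}^{k-1}D(q^{k-2a}u)\quad\text{on }\Lambda^k.$$
By (8), this is (3). Theorem A is proved. ∎

**Remark.** The same proof applies to Yang's $R$-matrix. Take $\beta_{cd}(x)=\delta_{cd}-1/x$. Read $q^mu$, $u/v$ and $1/uv$ as $u+m/2$, $u-v$ and $-u-v$, and put $q=1$ elsewhere. Thus Theorem A also holds for Olshanski's twisted Yangians, written with the ordinary transposition.

## 5. Proof of Theorem B

Let $G=1$ in the orthogonal case. In the symplectic case let $G=\sum(qE_{ii'}-E_{i'i})$, summed over blocks. We use two results from [MRS, §§3–4].

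**(F1)** The map $S(u)\mapsto T(u)G\overline T(u^{-1})^t$ embeds $Y_N$ in the quantum loop algebra of $\mathfrak{gl}_N$, and
$$\Delta s_{ij}(u)=\sum_{a,b}t_{ia}(u)\bar t_{jb}(u^{-1})\otimes s_{ab}(u).$$

**(F2)** With $\gamma(u)=\operatorname{sdet}G$,
$$\operatorname{sdet}S(u)=\gamma(u)\operatorname{qdet}T(u)\operatorname{qdet}\overline T(q^{2N-2}u^{-1}).$$
The constant term is $\epsilon^b$, where $b$ is the number of blocks.

So $D_K$ is invertible for admissible $K$. Then $S_{KK}$ is invertible too: (12) in top degree gives a left inverse, and $\tau$ gives a right inverse.

Suppose $f(u)$ commutes with $f(v)$ and with the entries of a solution. Multiplying the solution by $f(u)$ gives another solution, and multiplies its $k$-minors by $\prod_{a=1}^kf(q^{k+1-2a}u)$. By Theorem A, the matrices
$$D_K(qu)^{-1}S^K(u)\qquad\text{and}\qquad\epsilon\,D(qu)^{-1}S^\vee(u)$$
are therefore solutions whose minors are the right sides of (4). To obtain homomorphisms it remains to check their constant terms.

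**The map $\vartheta_K$.** Eliminating the $v_b$ with $b\in K$ from Lemma 1 gives
$$D_K(qu)^{-1}S^K(u)=h\,\big(S_{HH}-S_{HK}S_{KK}^{-1}S_{KH}\big)(q^{-M}u)\,h^{-1},\qquad h=\operatorname{diag}(h_i).\tag{18}$$
The matrix $h$ is constant on blocks. The constant term of $S_{HK}S_{KK}^{-1}S_{KH}$ is strictly block lower triangular. So the constant term of (18) is block lower triangular and has the same diagonal blocks as $S^{(0)}_{HH}$. Hence $\vartheta_K$ is well defined.

**The map $\varpi$.** Since $\beta_{cb}(0)=0$ for $c>b$, formula (16) shows that $P(\infty)$ is block upper triangular. Its diagonal blocks are invertible, by Lemma 2 applied to the diagonal blocks of $S$. So $F(\infty)$ is block upper triangular, and $S^\vee(\infty)$ is block lower triangular.

In the orthogonal case, the diagonal entries $D_{i^\vee}$ of $S^\vee$ have constant term $1$. In the symplectic case, let $B$ be a block and $K=B^\vee$. Then $S^\vee_{BB}=S^K$, and by (18) its constant term is $\epsilon^{-1}D(\infty)S^{(0)}_{B^*B^*}$. Hence $\varpi$ is a well-defined endomorphism. It sends the diagonal block $B$ of $S^{(0)}$ to the diagonal block $B^*$.

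By (4),
$$\varpi^2S(u)=\frac{D(q^{N+1}u)}{D(q^{N-1}u)}\,S(u),\qquad \varpi^2D(u)=D(q^{2N}u).$$
The endomorphism $S(u)\mapsto D(q^{-N-1}u)D(q^{1-N}u)^{-1}S(u)$ sends $D(u)$ to $D(q^{-2N}u)$, by telescoping. It is therefore inverse to $\varpi^2$. So $\varpi$ is an automorphism. ∎

## 6. Proof of Theorem C

All the objects are defined over $\mathbb Q(q)$, and kernels and centralizers commute with field extension. We may therefore take $\Bbbk=\mathbb C(q)$. Put $\hbar=q-1$ and $\mathcal O=\mathbb C[q]_{(\hbar)}$.

Specialization at $q=1$ will show that the expected centralizer is $\hbar$-adically dense in the true one. Lemma 5 turns this into equality.

### 6.1. Specialization

Let $G_0=G|_{q=1}$ and
$$\mathfrak k=\{X\in\mathfrak{gl}_N[\lambda^{\pm1}]:X(\lambda)G_0+G_0X(\lambda^{-1})^t=0\},\qquad X^{(r)}_{ij}=E_{ij}G_0^t\lambda^r-E_{ji}G_0\lambda^{-r}\in\mathfrak k.$$
Let $Y_{\mathcal O}$ be the $\mathcal O$-algebra generated by the adjoined inverses and the elements
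$$\sigma^{(r)}_{ij}=(s^{(r)}_{ij}-\delta_{r0}G_{ij})/\kappa.$$
Call $(i,j,r)$ *basic* if $r\ge1$, or if $r=0$ and $(i,j)$ lies below the diagonal blocks. In the symplectic case, also include $(i,i,0)$, $(i,i',0)$ and $(i',i',0)$ for each block. We use two more results from [MRS, §§2.2, 3].

**(F3)** The classical limit of the quantum loop algebra gives a homomorphism $Y_{\mathcal O}\to U(\mathfrak k)$, $y\mapsto\bar y$, with $\bar q=1$. The basic $\bar\sigma^{(r)}_{ij}$ are nonzero multiples of the $X^{(r)}_{ij}$, with multiple $1$ when $r\ge1$. They form a basis of $\mathfrak k$.

**(F4)** In the symplectic case, consider the algebra generated by one diagonal block of $S^{(0)}$ and its adjoined inverse. It is spanned by the monomials $(s^{(0)}_{ii})^a(s^{(0)}_{ii'})^c(s^{(0)}_{i'i'})^b$ with $a,b\ge0$ and $c\in\mathbb Z$.

Filter $Y_N$ by $\deg s^{(r)}_{ij}=r$, with the adjoined inverses in degree zero. Filter $U(\mathfrak k)$ by $\deg X^{(r)}_{ij}=r$. Denote the filtered pieces by $\mathcal F_n$ and $\overline{\mathcal F}_n$.

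**Lemma 3.**

(a) Every nonzero $y\in\mathcal F_n$ equals $\hbar^ty'$ for some $t\in\mathbb Z$ and $y'\in Y_{\mathcal O}$ with $0\ne\bar y'\in\overline{\mathcal F}_n$. Consequently, specialization has kernel $\hbar Y_{\mathcal O}$ and respects the filtrations, and $\bigcap_t\hbar^tY_{\mathcal O}=0$.

(b) For admissible $A,B$, the map $Y_A\to Y_N$ is injective and $Y_A\cap Y_B=Y_{A\cap B}$.

*Proof.* This is a filtered form of the PBW theorem of [MRS]. Give $s^{(r)}_{ij}$ the *length* $rN+i-j$. With $\Omega=q^{\sum E_{cc}\otimes E_{cc}}$, we have
$$R(x)=\Omega+\kappa\sum_{m\ge0,\ mN+d-c>0}x^mE_{cd}\otimes E_{dc}.$$
Expand (1) in $u/v$ and $1/uv$. A term of $R$ other than $\Omega$ transfers positive length from the $S_2$-factor to the $S_1$-factor. A term of $Q$ other than $\Omega$ shortens both factors. Neither raises the total degree.

Thus, if a generator $s$ is at least as long as a generator $s'$, then $ss'$ equals a power of $q$ times $s's$, plus quadratic corrections. Each correction has smaller total length, or the same total length and a larger sum of squared lengths. There are finitely many words with a given number of letters and bounded degree. By induction, words can be rewritten in any prescribed order without raising the degree.

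In the symplectic case, $s^{(0)}_{ii'}$ has the minimal possible length $-1$. For $s'=s^{(0)}_{ii'}$ all corrections therefore vanish, so this element commutes with each generator up to a power of $q$.

Place the diagonal blocks of $S^{(0)}$ last, one at a time, and use (F4). Then $\mathcal F_n$ is spanned by ordered monomials of degree at most $n$ in the basic $s^{(r)}_{ij}$, where the $s^{(0)}_{ii'}$ may have negative exponents.

In any finite combination, we can clear the negative exponents by multiplying by a monomial in the $s^{(0)}_{ii'}$. This monomial is a unit of $Y_{\mathcal O}$ specializing to $1$. Ordered monomials with nonnegative exponents are triangularly related to ordered monomials in the basic $\sigma^{(r)}_{ij}$. By (F3), the latter specialize to a PBW basis of $U(\mathfrak k)$.

Rescaling the coefficients by a power of $\hbar$ now proves (a). It also shows that the ordered monomials form a basis of $Y_N$, which proves (b). ∎

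### 6.2. Proof of C(1)

We first repeat Lu's commutation argument. Rewrite (1) as
$$S_2^{-1}RS_1Q=QS_1RS_2^{-1}.$$
Take the entry in row $(i,a)$ and column $(j,b)$, with $i,j\in K$ and $a,b\in H$. It says that $s_{ij}(u)$ commutes with $(S(v)^{-1})_{ab}$. The Schur complement in (18) is the inverse of $(S^{-1})_{HH}$. So $Y_K$ commutes with $\vartheta_K(Y_H)$.

The coefficients of $S_{HK}$ and $S_{KH}$ lie in $\hbar Y_{\mathcal O}$. Those of $S_{KK}^{-1}$ lie in $Y_{\mathcal O}$, by its construction in §5. Hence (18) gives $\vartheta_K\sigma^{(r)}_{ij}\in Y_{\mathcal O}$ and
$$\overline{\vartheta_K\sigma^{(r)}_{ij}}=\pm\bar\sigma^{(r)}_{ij}\qquad(i,j\in H).\tag{19}$$

Let $\mathfrak k_K,\mathfrak k_H\subset\mathfrak k$ consist of the matrices supported on $K\times K$ and $H\times H$. Given a nonzero element of $Y_K\otimes Y_H$, clear negative exponents and rescale as in Lemma 3. By (19), its image then specializes to a nonzero element of $U(\mathfrak k_K\oplus\mathfrak k_H)$. This proves injectivity. ∎

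### 6.3. The classical centralizer

Define generators $z_r$ of $Z_N$ by
$$\log\big(\operatorname{sdet}S(u)/\gamma(u)\big)=\kappa\sum_{r\ge1}z_ru^{-r}.$$
The Sklyanin determinant is a homogeneous expression in the entries of $S$, with coefficients in $\mathcal O[[u^{-1}]]$. At $q=1$ this expression is the ordinary determinant. Substituting $S=G+\kappa\sigma(u)$ shows that $z_r\in\mathcal F_r\cap Y_{\mathcal O}$ and
$$\bar z_r=\sum_{i,j}(G_0)_{ij}X^{(r)}_{ij}=(\lambda^r-\lambda^{-r})\cdot1.$$
In particular, the $z_r$ are algebraically independent.

Assume $H\ne\emptyset$, and put $\mathfrak c=\mathfrak k_K\oplus\operatorname{span}\{\bar z_r\}$. The next lemma plays the same role as the current algebra lemma in [MNO].

**Lemma 4.** The centralizer of $\mathfrak k_H$ in $U(\mathfrak k)$ is $U(\mathfrak c)$.

*Proof.* Let $\mathfrak m_0\subset\mathfrak{gl}_N$ consist of the matrices with zero $KK$-block and traceless $HH$-block. Put $\mathfrak m=\mathfrak k\cap\mathfrak m_0[\lambda^{\pm1}]$. Then $\mathfrak k=\mathfrak c\oplus\mathfrak m$ as a $\mathfrak k_H$-module, and $\mathfrak c$ is a trivial module. By symmetrization, it suffices to show that $\mathfrak m^{\otimes m}$ has no nonzero invariants for $m\ge1$.

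View an invariant as a Laurent polynomial $f(\lambda_1,\dots,\lambda_m)$ with values in $\mathfrak m_0^{\otimes m}$. Choose a point where the $2m$ numbers $\lambda_a^{\pm1}$ are distinct. By interpolation, evaluation $\mathfrak k_H\to\mathfrak{gl}_H^{\oplus m}$ is surjective. So the value of $f$ is invariant under $\mathfrak{gl}_H$ acting on the first factor alone. Since $\mathfrak m_0^{\mathfrak{gl}_H}=0$, that value is zero. Hence $f=0$. ∎

### 6.4. A closedness lemma

Keep $H\ne\emptyset$. Let $W_n=\sum_\alpha Y_Kz^\alpha$, where $z^\alpha$ runs over the monomials in $z_1,\dots,z_n$ of ordinary degree at most $n$.

**Lemma 5.** $\bigcap_t(W_n+\hbar^tY_{\mathcal O})=W_n$.

*Proof.* Call a $\Bbbk$-linear map between twisted $q$-Yangians *bounded* if it sends $Y_{\mathcal O}$ into $\hbar^{-e}Y_{\mathcal O}$ for some $e$. Since $\bigcap_t\hbar^tY_{\mathcal O}=0$, it suffices to express $W_n$ as a common kernel of bounded maps.

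For $a\in\mathbb C^\times$, let $\rho_a$ be the vector representation of the quantum loop algebra. It sends $T(u)$ and $\overline T(u)$ to the expansions of $R(u/a)$ at $\infty$ and at $0$. Put
$$\delta_a=(\rho_a\otimes1)\Delta:\ Y_N\to\operatorname{End}V\otimes Y_N.$$
Fix $l\in H$, and let $\phi_a(y)$ be the $(l,l)$ entry of $\delta_a(y)$.

The map $\phi_a$ is bounded. Indeed, $R\equiv1\pmod\hbar$, so (F1) shows that $\delta_a(\sigma^{(r)}_{ij})$ has entries in $Y_{\mathcal O}$. Also $\delta_a(s^{(0)}_{ii'})$ is $s^{(0)}_{ii'}$ times a diagonal matrix of powers of $q$.

For $i\ne l$, both $t_{ib}(u)$ and $\bar t_{ib}(u)$ send $e_l$ to $\delta_{ib}e_l$. Thus $\delta_a(y)e_l=e_l\otimes y$ for all $y\in Y_K$.

Under $\rho_a$, both $\operatorname{qdet}T(u)$ and $\operatorname{qdet}\overline T(u)$ act as the scalar $\beta(q^{2-2N}u/a)$. To see this, apply $\pi R_{10}\cdots R_{N0}$ to a basis tensor with the same basis vector in positions $N$ and $0$. The factor $R_{N0}$ contributes $\beta$, and $\pi$ kills every term with a later exchange.

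Quantum determinants are grouplike. So by (F2), $\delta_a$ multiplies $\operatorname{sdet}S(u)$ by $\beta(q^{2-2N}u/a)\,\beta(1/ua)$. Taking logarithms gives $\delta_a(z_r)=z_r+c_r(a)$, where
$$r\kappa\,c_r(a)=(1-q^{2r})q^{(2N-2)r}a^r+(1-q^{-2r})a^{-r}.$$
Consequently,
$$\phi_a\big(y\,f(z)\big)=y\,f(z+c(a))\qquad(y\in Y_K,\ f\text{ a polynomial}).$$

The bounded operator $\sum_{m=1}^n(-1)^{m-1}(\phi_a-1)^m/m$ therefore acts on $W_n$ as the derivative in the direction $(c_1(a),\dots,c_n(a))$. These vectors span $\Bbbk^n$ as $a$ varies. So each $\partial/\partial z_r$ is realized on $W_n$ by a bounded operator $\partial_r$ on $Y_N$. By Taylor's formula, the bounded operator
$$\Pi_\alpha=\sum_{|\mu|\le n}\frac{(-z)^\mu}{\alpha!\,\mu!}\,\partial^{\alpha+\mu}$$
sends an element $\sum_\mu y_\mu z^\mu$ of $W_n$ to its coefficient $y_\alpha\in Y_K$.

Finally, double every block of $H$. This gives two bounded embeddings $j_1,j_2:Y_N\to Y_{N+|H|}$, which agree on $K$ and use disjoint copies of $H$. By Lemma 3(b), $\ker(j_1-j_2)=Y_K$. Hence $W_n$ is the common kernel of the maps $(j_1-j_2)\Pi_\alpha$ and $1-\sum_\alpha z^\alpha\Pi_\alpha$. ∎

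### 6.5. Proof of C(2)–(4)

By (4), $D(u)=D_K(q^{|H|}u)\,\vartheta_K(D_H(u))$. So we may put
$$\mathcal C_K=Y_KZ_N=Y_K\otimes\vartheta_K(Z_H),\qquad \mathcal B_K=\vartheta_K(Y_H)Z_N=Z_K\otimes\vartheta_K(Y_H).$$
These two algebras commute.

**The centralizer of $\mathcal B_K$ is $\mathcal C_K$.** This is trivial if $H=\emptyset$. Otherwise, let $y$ commute with $\mathcal B_K$. After rescaling, $y\in\mathcal F_n\cap Y_{\mathcal O}$ for some $n$. By (19) and Lemmas 3 and 4,
$$\bar y\in U(\mathfrak c)\cap\overline{\mathcal F}_n.$$
The $\bar z_r$ and the basic $\bar\sigma^{(r)}_{ij}$ with $i,j\in K$ form a basis of $\mathfrak c$. It extends, degree by degree, to a basis of $\mathfrak k$. So $\bar y$ is a combination of ordered monomials of degree at most $n$ in these elements.

Lift this combination to $w\in W_n\cap\mathcal F_n\cap Y_{\mathcal O}$. Then $(y-w)/\hbar$ satisfies the same hypotheses as $y$, with the same $n$. Iterating gives $y\in W_n+\hbar^tY_{\mathcal O}$ for every $t$. By Lemma 5, $y\in W_n\subset\mathcal C_K$.

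**The centralizer of $\mathcal C_K$ is $\mathcal B_K$.** Over $Z_N$, the algebra $\mathcal C_K$ is generated by the minors with $I,J\subset K$ and the adjoined inverses for blocks in $K$. By (4), the algebra $\mathcal B_K$ is generated by the minors with $I,J\supset K$ and the adjoined inverses for blocks outside $K$. Hence
$$\varpi(\mathcal C_{K^\vee})=\mathcal B_K,\qquad \varpi(\mathcal B_{K^\vee})=\mathcal C_K.$$
Apply the automorphism $\varpi$ to the previous statement for $K^\vee$. Since $Z_N$ is central, this proves C(2).

Taking $K=\emptyset$ shows that the center is $Z_N$. Together with the independence of the $z_r$, this gives C(3).

For C(4), let $\Gamma_N$ be the commutative algebra generated by the coefficients of $D_{[1]},\dots,D_{[N]}$. Take $K=[N-1]$, so that $Y_H=Z_H$ and $\mathcal B_K\subset\Gamma_N$. An element commuting with $\Gamma_N$ therefore lies in $Y_{N-1}\otimes\vartheta_K(Z_H)$. By induction on $N$, it lies in $\Gamma_{N-1}\otimes\vartheta_K(Z_H)=\Gamma_N$. ∎
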